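\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
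\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step~#1. #2}\enspace\ignorespaces}

\title[Pointwise multiple ergodic averages for Kazhdan groups]
{Pointwise convergence of multiple ergodic averages for commuting
actions of Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group with property (T), and let
$T^1,\ldots,T^d$ be any finite number of commuting
probability-preserving actions of $G$. For $f_i\in L^{p_i}$ with
$\sum_i1/p_i<1$, we show that
$$
 \sum_{g\in G}\beta_t(g)\,f_1(T^1_gx)\,f_2(T^1_gT^2_gx)\cdots
                        f_d(T^1_g\cdots T^d_gx)
$$
has a limit almost everywhere. Here $\beta_t$ is the law of an
aperiodic random walk or, when $G$ is a lattice in a simple Lie group,
such as $\mathrm{SL}_3(\Z)$, the uniform measure on a ball. For random
walks and bounded inputs the convergence is exponentially fast, at a
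rate independent of the actions.

The proof for balls rests on a structure theorem. Every multiple
correlation function of this type is the sum of an almost periodic
function and a null function, so no higher-order obstruction occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{History and motivations}

Let $G$ be a countable group with measure-preserving actions
$T^1,\ldots,T^d$ on a probability space $(X,\mu)$. Assume that
$T^i_gT^j_h=T^j_hT^i_g$ for all $g,h\in G$ and $i\ne j$. Then
$T^{[i,j]}_g=T^i_g\cdots T^j_g$ is again an action of $G$. To a
probability measure $\beta$ on $G$ we attach the average
\begin{equation}\label{eq:averages}
 A_\beta(f_1,\ldots,f_d)
   =\sum_{g\in G}\beta(g)\prod_{i=1}^df_i\circ T^{[1,i]}_g .
\end{equation}
If $G=\Z$ and $\beta$ is uniform on $\{1,\ldots,N\}$, this is the
general average $\frac1N\sum_n\prod_if_i(S_i^nx)$ for commuting
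invertible maps $S_i$, which underlies the multiple recurrence theorem
of Furstenberg and Katznelson~\cite{FK}. The nested form
\eqref{eq:averages} is its usual counterpart for nonabelian groups.

Norm convergence is well understood for amenable groups. Tao~\cite{Tao}
proved it for $G=\Z$, and other proofs were found by
Austin~\cite{AustinNorm}, Host~\cite{Host} and Walsh~\cite{Walsh}.
For F\o lner averages on amenable groups, the case $d=2$ is due to
Bergelson, McCutcheon and Zhang~\cite{BMZ}, and the general case to
Zorin-Kranich~\cite{ZK} and Austin~\cite{AustinAmenable}.

Almost-everywhere convergence is harder. Bourgain~\cite{Bourgain}
treated two powers of one transformation. Two arbitrary commuting
transformations were recently treated by Guo, Xiao and
Zhang~\cite{GXZ}, who report an earlier formalized proof by van Doorn,
Durcik, Roos, Slav\'ikov\'a and Thiele. Both proofs use matrix energies
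adapted to two functions. Results for longer products include those on
distal systems \cite{HSY,DS} and on powers of a mixing
transformation~\cite{OAI}.

For one function, pointwise ergodic theory extends far beyond amenable
groups. Kakutani's random ergodic theorem~\cite{Kakutani} applies to
random walks on any group. Nevo and Stein~\cite{NS} treated spherical
averages on free groups. Gorodnik and Nevo~\cite{GN} treated balls in
lattices of semisimple groups, with an exponential rate in the presence
of a spectral gap. For several functions there are recurrence theorems
for arbitrary groups~\cite{BM}, and multiple mixing theorems for
semisimple Lie groups~\cite{BEG}. The latter do not apply to general
actions of a lattice, which need not be mixing. We prove multilinear
versions of the theorems of Kakutani and of Gorodnik and Nevo for groups
with Kazhdan's property (T).

\subsection{Main result}

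We consider two families of averaging measures.
\begin{itemize}
\item[(W)] \emph{Random walks.} Here $\beta_t=\nu^{*t}$ for $t\in\N$.
The probability measure $\nu$ is \emph{aperiodic}, meaning that the
elements $g^{-1}h$ with $g,h\in\supp\nu$ generate $G$.
\item[(B)] \emph{Balls.} Here $G$ is a lattice in a connected
noncompact simple Lie group $H$ with finite centre, and $o$ is a point
of the symmetric space of $H$. For real $t>0$, the measure $\beta_t$ is
uniform on $G_t=\{g\in G:\dist(o,go)\le t\}$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $G$ be a countable group with property \textup{(T)}, and let
$(\beta_t)$ be a family of type \textup{(W)} or \textup{(B)}. Let
$d\ge1$, let $T^1,\ldots,T^d$ be commuting probability-preserving
actions of $G$, and let $f_i\in L^{p_i}(\mu)$ with $\sum_i1/p_i<1$.
Then $A_{\beta_t}(f_1,\ldots,f_d)$ converges almost everywhere as
$t\to\infty$. The limit is the same for all these families.
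\end{theorem}

No ergodicity or mixing is assumed. Case (B) includes
$\mathrm{SL}_n(\Z)$ for $n\ge3$, and every other lattice in a simple
Lie group of real rank at least two.

For bounded inputs the limit $A_\infty(f_1,\ldots,f_d)$ can be defined
as a norm limit for every countable group; see
Proposition~\ref{prop:norm}. Its distance from $A_\beta$ is controlled
by the linear quantity
$$
 \lambda(\kappa)=\sup_\pi\Bigl\|\sum_g\kappa(g)\pi(g)\Bigr\|,
$$
where $\pi$ runs over the unitary representations of $G$ without
nonzero invariant vectors.

\begin{theorem}\label{thm:rate}
For each $d$ there are constants $C_d,c_d>0$, depending only on $d$,
with the following property. For every countable group $G$, all
commuting actions $T^1,\ldots,T^d$, all $|f_i|\le1$, and all
probability measures $\kappa_1,\ldots,\kappa_d$ on $G$,
$$
 \|A_{\kappa_1*\cdots*\kappa_d}(f_1,\ldots,f_d)
      -A_\infty(f_1,\ldots,f_d)\|_1
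 \le C_d\max_j\lambda(\kappa_j)^{c_d}.
$$
\end{theorem}

This gives an exponential rate in case (W), and convergence along
almost every path of the walk (Corollary~\ref{cor:walk}). We also show
that, under property (T), multiple correlations are almost periodic up
to a null function (Corollary~\ref{cor:structure}). For $G=\Z$ this is
false, since nilsequences are needed \cite{BHK}.

Theorem~\ref{thm:main} does not contain the theorem of \cite{GXZ},
because an infinite amenable group never has property (T). In
particular, this paper falls short of the Furstenberg--Bergelson--Leibman
conjecture on pointwise convergence for nilpotent groups, and it proves
no new case of that conjecture.

\subsection{Proof outline of the main result}

\proofstep{1}{A box estimate without F\o lner sets.}
Each factor of a convolution permits one Cauchy--Schwarz step that
removes one function. After $d$ steps the average is bounded by a box
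functional $N_1(f_d)$, up to an error controlled by $\lambda$. In a
suitable extension, a function with $N_1(f)>0$ correlates with a
product of partially invariant functions. Such products lower $d$.
This proves Theorem~\ref{thm:rate}.

\proofstep{2}{An estimate that survives domination.}
A ball is only dominated by a multiple of a convolution. We therefore
need to bound the absolute values of the correlations, which leads to
the functional $N_1(f\otimes f)$ on $X\times X$. Property (T) allows
this functional to be tested on a finite set of shifts, uniformly over
all extensions. It follows that the only new obstructions are
finite-dimensional representations.

\proofstep{3}{Factor the balls.}
Cutting geodesics into $d$ pieces shows that, apart from a part of mass
$o(1)$, the measure $\beta_t$ is at most $e^{o(t)}$ times a $d$-fold
convolution. The factors of this convolution have exponentially small
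$\lambda$.

\proofstep{4}{Conclude.}
The unstructured part of $f_d$ gives averages with summable norms. The
structured part gives weighted averages of $d-1$ functions, which
converge by induction. Unbounded inputs follow by truncation.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects conventions.
Sections~\ref{sec:box} and~\ref{sec:extensions} carry out Step~1, and
Section~\ref{sec:structure} carries out Step~2.
Section~\ref{sec:pointwise} gives a criterion for pointwise convergence
and verifies it for balls. Theorem~\ref{thm:main} and its applications
are deduced in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

The convolution $\kappa*\beta$ is the law of $hg$ for independent
$h\sim\kappa$ and $g\sim\beta$. In $\E_{h,h'\sim\kappa}$ the two
variables are independent. By multilinearity we may, and do, take all
input functions to be real. When the inputs are clear, we write
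$$
 F(g)=\prod_{i=1}^df_i\circ T^{[1,i]}_g,\qquad
 A_\beta=\sum_g\beta(g)F(g).
$$
For $d=0$ we put $F(g)=1$.

\subsection{Measure-preserving systems}

A \emph{$d$-system} is a standard probability space with $d$ commuting
measure-preserving actions of $G$, that is, with an action of $G^d$.
Standardness is no restriction, since we can pass to the factor
generated by the countably many translates of the inputs. An
\emph{extension} of $X$ is a $d$-system with an equivariant
measure-preserving map onto $X$. We identify functions on $X$ with their
pullbacks. Any assertion about norms or convergence of the averages may
be checked in an extension.

Let $\cI(T)$ be the invariant sigma-algebra of an action $T$. The
relative product $\mu\otimes_T\mu$ is the probability measure on $X^2$
given by
$$
 \int u\otimes v\,d(\mu\otimes_T\mu)
    =\int\E(u\mid\cI(T))\,\E(v\mid\cI(T))\,d\mu .
$$
It is preserved by $T_g\times T_h$ for all $g,h$. It is also preserved
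by $S\times S$ for every automorphism $S$ commuting with $T$.

\subsection{Spectral gap}

We have $\lambda(\kappa)\le1$ and
$\lambda(\kappa*\kappa')\le\lambda(\kappa)\lambda(\kappa')$. For any
probability-preserving action $T$ and any $u\in L^2$,
\begin{equation}\label{eq:gap}
 \Bigl\|\sum_g\kappa(g)\,u\circ T_g-\E(u\mid\cI(T))\Bigr\|_2
      \le\lambda(\kappa)\|u\|_2 .
\end{equation}
The difference on the left is orthogonal to the invariant functions.

We use the following facts from \cite[Chapter~1]{BHV}. A countable
group with property (T) is finitely generated. For each finite
generating set $S$ there is $\varepsilon>0$ such that
$\max_{s\in S}\|\pi(s)\xi-\xi\|\ge\varepsilon\|\xi\|$ for every vector
$\xi$, whenever $\pi$ has no nonzero invariant vectors. A lattice in $H$
has property (T) if and only if $H$ does. For a unit vector $\xi$,
$$
 \Bigl\|\sum_g\nu(g)\pi(g)\xi\Bigr\|^2
    =1-\tfrac12\,\E_{g,h\sim\nu}\|\pi(g^{-1}h)\xi-\xi\|^2 .
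$$
So under property (T) every aperiodic $\nu$ satisfies $\lambda(\nu)<1$.
In particular, there are finitely supported measures $\kappa$ with
$\lambda(\kappa)$ arbitrarily small.

Now let $G$ be any countable group. We call a sequence $(\beta_n)$ of
probability measures \emph{asymptotically stationary} if
$\|\nu*\beta_n-\beta_n\|_1\to0$ for some probability measure $\nu$ whose
support generates $G$. Examples are left F\o lner sequences and the means
$\sigma_m=\frac1m\sum_{j=1}^m\nu^{*j}$. By strict convexity, the fixed
vectors of the contraction $u\mapsto\sum_g\nu(g)u\circ T_g$ are
$T$-invariant. The mean ergodic theorem therefore gives
\begin{equation}\label{eq:mean}
 \sum_g\sigma_m(g)\,u\circ T_g\longrightarrow\E(u\mid\cI(T))
 \quad\text{in }L^2 .
\end{equation}

\section{Box estimates}\label{sec:box}

Fix a $d$-system and put $V^k=T^{[k,d]}$ for $1\le k\le d$. All actions
are extended diagonally to powers of $X$. Following \cite{Host} and
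\cite{AustinAmenable}, define measures $\mu_k$ on $X^{2^{d+1-k}}$ by
$$
 \mu_{d+1}=\mu,\qquad \mu_k=\mu_{k+1}\otimes_{V^k}\mu_{k+1}.
$$
This recursion is well defined. Indeed, if $\mu_{k+1}$ is preserved by
$T^1,\ldots,T^{k-1}$ and $V^k$, then so is $\mu_k$. For $k\ge2$ it
follows that $\mu_k$ is preserved by $V^{k-1}=T^{k-1}V^k$.

For bounded $f$, let $f^\otimes$ be the product of the values of $f$
over all coordinates of the relevant power of $X$. Put
$$
 N_k(f)=\int f^\otimes\,d\mu_k,\qquad
 \Delta^k_{h,h'}f=(f\circ V^k_h)(f\circ V^k_{h'}).
$$
The functional $N_1$ is nonnegative and homogeneous of degree $2^d$.
For $d\ge2$, $N_2$ is the functional $N_1$ of the $(d-1)$-system
$(T^2,\ldots,T^d)$.

\begin{lemma}\label{lem:box}
For $1\le k\le d$, bounded $f$, and a probability measure $\kappa$,
$$
 N_k(f)\le\E_{h,h'\sim\kappa}N_{k+1}(\Delta^k_{h,h'}f)
       \le N_k(f)+\lambda(\kappa)^2N_{k+1}(f^2).
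$$
For $\kappa=\sigma_m$, the middle term tends to $N_k(f)$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
Work in $L^2(\mu_{k+1})$. The middle term is the squared norm of
$\sum_h\kappa(h)f^\otimes\circ V^k_h$. Moreover,
$N_k(f)=\|\E(f^\otimes\mid\cI(V^k))\|_2^2$ and
$N_{k+1}(f^2)=\|f^\otimes\|_2^2$. Now use Pythagoras' theorem with
\eqref{eq:gap}, and use \eqref{eq:mean}.
\end{proof}

\begin{proposition}\label{prop:control}
Let $|f_i|\le1$ for $i<d$, and let $f_d$ be bounded. If
$\lambda(\kappa_j)\le\lambda$ for all $j$, then
\begin{equation}\label{eq:control}
 \|A_{\kappa_1*\cdots*\kappa_d}\|_2^{2^d}
     \le N_1(f_d)+d\lambda^2\|f_d\|_\infty^{2^d}.
\end{equation}
If $(\beta_n)$ is asymptotically stationary, then
\begin{equation}\label{eq:control-limit}
 \limsup_n\|A_{\beta_n}\|_2^{2^d}\le N_1(f_d).
\end{equation}
\end{proposition}

\begin{proof}
For $d=1$ we have
$\|A_{\kappa*\beta}\|_2^2\le\|A_\kappa\|_2^2
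=\E_{h,h'\sim\kappa}N_2(\Delta^1_{h,h'}f_1)$. For $d\ge2$, put
$$
 u_i=(f_i\circ T^{[1,i]}_h)(f_i\circ T^{[1,i]}_{h'}),
$$
so that $u_d=\Delta^1_{h,h'}f_d$. Convexity, followed by composition
with $(T^1_g)^{-1}$, gives
$$
 \begin{aligned}
 \|A_{\kappa*\beta}\|_2^2
 &\le\E_{g\sim\beta}\|\E_{h\sim\kappa}F(hg)\|_2^2
  =\E_{h,h'\sim\kappa}\E_{g\sim\beta}
             \int\prod_{i=1}^du_i\circ T^{[1,i]}_g\,d\mu\\
 &=\E_{h,h'\sim\kappa}\int u_1\,A'_\beta(u_2,\ldots,u_d)\,d\mu .
 \end{aligned}
$$
Here $A'$ is formed with $T^2,\ldots,T^d$. Since $|u_1|\le1$, Jensen's
inequality yields
\begin{equation}\label{eq:vdc}
 \|A_{\kappa*\beta}\|_2^{2^d}
   \le\E_{h,h'\sim\kappa}\|A'_\beta(u_2,\ldots,u_d)\|_2^{2^{d-1}}.
\end{equation}
Take $\kappa=\kappa_1$ and $\beta=\kappa_2*\cdots*\kappa_d$. Then
\eqref{eq:control} follows by induction from Lemma~\ref{lem:box},
because $N_2(f_d^2)\le\|f_d\|_\infty^{2^d}$.

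For \eqref{eq:control-limit}, note that
$\|\sigma_m*\beta_n-\beta_n\|_1\to0$ for each fixed $m$. Apply
\eqref{eq:vdc} with $\kappa=\sigma_m$, then Fatou's lemma and the
induction hypothesis. If $d=1$, use the first line of the proof instead.
In both cases the left side of \eqref{eq:control-limit} is at most
$\E_{h,h'\sim\sigma_m}N_2(\Delta^1_{h,h'}f_d)$. Let $m\to\infty$.
\end{proof}

\section{Extensions and the uniform rate}\label{sec:extensions}

Call $\Phi=\phi_1\cdots\phi_d$ a \emph{basic product} if each $\phi_k$
is $V^k$-invariant and $|\phi_k|\le1$. Then
$\phi_k\circ T^{[1,d]}_g=\phi_k\circ T^{[1,k-1]}_g$, and hence
\begin{equation}\label{eq:reduce}
 A_\beta(f_1,\ldots,f_{d-1},\Phi)
      =\phi_1\,A_\beta(f_1\phi_2,\ldots,f_{d-1}\phi_d).
\end{equation}
The next two statements are a form of Austin's construction
\cite{AustinAmenable}. We include proofs, which show that amenability
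is not needed.

\begin{lemma}\label{lem:coinduce}
Let $\Gamma'\le\Gamma$ be countable groups. Let $X$ be a
$\Gamma$-system, and let $Y\to X$ be an extension of $\Gamma'$-systems.
Then there is an extension $Z\to X$ of $\Gamma$-systems that factors
through a $\Gamma'$-equivariant measure-preserving map $Z\to Y$.
\end{lemma}

\begin{proof}
Disintegrate the measure on $Y$ as $\int m_x\,d\mu(x)$. Then
$h_*m_x=m_{hx}$ for $h\in\Gamma'$. Let $Z$ consist of the pairs
$(x,\zeta)$, where $\zeta:\Gamma\to Y$ satisfies
$\zeta(h\gamma)=h\zeta(\gamma)$ for all $h\in\Gamma'$. Define
$\gamma_0(x,\zeta)=(\gamma_0x,\zeta(\,\cdot\,\gamma_0))$.

Choose $x$ with law $\mu$. Then choose $\zeta(\gamma)$ with law
$m_{\gamma x}$, independently as $\gamma$ runs over representatives of
$\Gamma'\backslash\Gamma$. The resulting measure does not depend on the
representatives. Right multiplication by $\gamma_0$ takes one set of
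representatives to another, so the measure is $\Gamma$-invariant. The
required map is $(x,\zeta)\mapsto\zeta(e)$.
\end{proof}

\begin{proposition}\label{prop:inverse}
If $|f|\le1$, then some extension carries a basic product $\Phi$ with
$\int f\Phi=N_1(f)$.
\end{proposition}

\begin{proof}
For $d=1$ take $\Phi=\E(f\mid\cI(T^1))$. For $d\ge2$, equip
$X'=(X^2,\mu_d)$ with the commuting measure-preserving actions
$$
 T^i\times T^i\quad(i\le d-2),\qquad
 T^{d-1}\times T^{d-1}T^d,\qquad T^d\times\mathrm{id}.
$$
The first coordinate makes $X'$ an extension of $X$. The function
$\phi_d(x,x')=f(x')$ is $V^d$-invariant. For $k<d$, the action $V^k$ on
$X'$ is the diagonal one.

Restrict the action on $X'$ to
$\Gamma'=\{(g_1,\ldots,g_d):g_{d-1}=g_d\}\cong G^{d-1}$. This gives a
$(d-1)$-system whose box measures are $\mu_d,\ldots,\mu_1$. Its
functional $N_1$ therefore takes the value $N_1(f)$ at
$f\otimes f=f\phi_d$. By induction, some $\Gamma'$-extension of $X'$
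carries $V^k$-invariant functions $|\phi_k|\le1$, for $k<d$, with
$\int f\phi_d\,\phi_1\cdots\phi_{d-1}=N_1(f)$. Pull these functions back
to the $G^d$-extension given by Lemma~\ref{lem:coinduce}. They remain
invariant, because $V^1,\ldots,V^{d-1}$ act through $\Gamma'$.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Put $p=2^d$. Let $|f|\le1$ and $0<\delta\le1$. In some extension there
is a decomposition $f=s+u+v$ into bounded functions such that
$$
 \|u\|_\infty\le\delta^{-1},\qquad N_1(u)\le\delta^p,\qquad
 \|v\|_1\le\delta/2 .
$$
Here $s=\sum_jc_j\Phi_j$ is a finite combination of basic products with
$\sum_j|c_j|\le\delta^{1-2p}$.
\end{lemma}

\begin{proof}
Let $\tau(r)$ be the point of $[-\delta^{-1},\delta^{-1}]$ nearest to
$r$, and let $\Omega(r)=\int_0^r\tau$. Then
$$
 \delta^{-1}|r-\tau(r)|\le\Omega(r)\le r^2/2,\qquad
 \Omega(r-a)\le\Omega(r)-a\tau(r)+a^2/2 .
$$
Put $\eta=\delta^{2p-1}$. Start with $s=0$, so that
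$\int\Omega(f-s)\le1/2$.

Suppose that $u=\tau(f-s)$ has $N_1(u)>\delta^p$. Applying
Proposition~\ref{prop:inverse} to $\delta u$ gives a further extension
and a basic product $\Phi$ with $\int u\Phi>\eta$. Replace $s$ by
$s+\eta\Phi$. This lowers $\int\Omega(f-s)$ by at least $\eta^2/2$. The
process therefore stops after at most $\eta^{-2}$ steps, and
$\sum_j|c_j|\le\eta^{-1}$. At the end, $v=f-s-u$ satisfies
$\|v\|_1\le\delta\int\Omega(f-s)\le\delta/2$.
\end{proof}

\begin{proposition}\label{prop:norm}
Let $G$ be any countable group and let the $f_i$ be bounded. Then
$A_{\beta_n}(f_1,\ldots,f_d)$ converges in $L^2$ along every
asymptotically stationary sequence. The limit
$A_\infty(f_1,\ldots,f_d)$ does not depend on the sequence.
\end{proposition}

\begin{proof}
Assume $|f_i|\le1$, and let $(\beta_n)$ and $(\beta'_m)$ be two such
sequences. We show by induction on $d$ that
$\|A_{\beta_n}-A_{\beta'_m}\|_1\to0$ as $n,m\to\infty$. This suffices,
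since the averages are uniformly bounded. The case $d=0$ is trivial.

Write $f_d=s+u+v$ as in Lemma~\ref{lem:decomposition}. The contribution
of $s$ tends to zero by \eqref{eq:reduce} and induction. In the limit,
$u$ contributes at most $2\delta$ by \eqref{eq:control-limit}. The
function $v$ contributes at most $\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $0<\lambda\le1$, let $\varepsilon_d(\lambda)$ be the supremum of the
left side over all groups, systems, real inputs and measures with
$\lambda(\kappa_j)\le\lambda$. By \eqref{eq:gap} and \eqref{eq:mean},
$\varepsilon_1(\lambda)\le\lambda$.

For $d\ge2$, write $f_d=s+u+v$ as above. Merging two factors shows that
$\kappa_1*\cdots*\kappa_d$ is also a convolution of $d-1$ measures with
the same bound $\lambda$. Use \eqref{eq:reduce} for $s$, and use
\eqref{eq:control} and \eqref{eq:control-limit} for $u$. We obtain
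$$
 \varepsilon_d(\lambda)
 \le\delta^{1-2p}\varepsilon_{d-1}(\lambda)
      +\delta^{-1}(d\lambda^2)^{1/p}+3\delta .
$$
Take $\delta$ to be a sufficiently small positive power of $\lambda$ and
apply induction.
\end{proof}

\section{Finite-dimensional structure}\label{sec:structure}

From now on $G$ has property (T). Let $\cR$ be the algebra of matrix
coefficients of finite-dimensional orthogonal representations of $G$.

On a $d$-system $X$, consider the products
$\phi_1\cdots\phi_{d-1}\chi$ of bounded functions in which $\phi_k$ is
$V^k$-invariant and the $T^d$-translates of $\chi$ span a
finite-dimensional space. We call a finite sum of such products
\emph{structured}. The structured functions form a unital algebra. They
are therefore dense in $L^1(\cZ_X)$, where $\cZ_X$ is the sigma-algebra
that they generate. If $Y$ is an extension of $X$, then
$\cZ_X\subseteq\cZ_Y$.

\begin{lemma}\label{lem:structured}
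If $f_d$ is structured and the other inputs are bounded, then $F(g)$ is
a finite sum of terms
$$
 a(g)\,f'_0\prod_{i=1}^{d-1}f'_i\circ T^{[1,i]}_g,
$$
where $a\in\cR$ and the $f'_i$ are bounded and independent of $g$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(\chi_j)$ of the span of the translates of
$\chi$. Its elements are bounded, and
$\chi\circ T^d_g=\sum_ja_j(g)\chi_j$ with $a_j\in\cR$. Hence
$\chi\circ T^{[1,d]}_g=\sum_ja_j(g)\chi_j\circ T^{[1,d-1]}_g$. Treat the
$\phi_k$ as in \eqref{eq:reduce}.
\end{proof}

The next proposition is the main new step.

\begin{proposition}\label{prop:collapse}
Let $|f|\le1$, and suppose that $N_1(f\otimes f)>0$ in the product
system $X\times X$. Then $\E(f\mid\cZ_Y)\ne0$ in some extension $Y$ of
$X$.
\end{proposition}

\begin{proof}
Put $\alpha=N_1(f\otimes f)$. Fix a finitely supported $\kappa$ with
$d\lambda(\kappa)^2\le\alpha/8$. Let
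$\mathbf h=(h_k,h'_k)_{k<d}$ have independent entries of law $\kappa$,
and write
$$
 f_{\mathbf h}=\Delta^{d-1}_{h_{d-1},h'_{d-1}}\cdots
                     \Delta^1_{h_1,h'_1}f .
$$
Only finitely many functions $f_{\mathbf h}$ occur. If $d=1$, then
$f_{\mathbf h}=f$.

\proofstep{1}{Find finite-dimensional components.}
Let $\cK\subseteq L^2(\mu)$ be the closed span of the finite-dimensional
$T^d$-invariant subspaces, and let $Q$ be the orthogonal projection onto
$\cK$. A $T^d$-invariant element of $L^2(\mu\times\mu)$ is the kernel of
a compact operator $R$ commuting with $T^d$. The eigenspaces of $RR^*$
and $R^*R$ with nonzero eigenvalue lie in $\cK$, so $R=QRQ$. Thus, for
$|u|\le1$,
$$
 N_d(u\otimes u)=\|\E(u\otimes u\mid\cI(T^d))\|_2^2
       \le\|Qu\|_2^4\le\|Qu\|_2^2 .
$$
Iterating the left inequality of Lemma~\ref{lem:box} on $X\times X$ now
gives
\begin{equation}\label{eq:compact-part}
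 \E_{\mathbf h}\|Qf_{\mathbf h}\|_2^2\ge\alpha .
\end{equation}

\proofstep{2}{Turn them into invariant functions.}
The space $\cK$ is an orthogonal sum of countably many
finite-dimensional invariant subspaces. Therefore the operators
$\theta(g)u=u\circ T^d_{g^{-1}}$ on $\cK$ are strongly dense in a
compact metrizable group $K$ of orthogonal operators. Let $m$ be its
Haar probability measure. Make $K$ a $d$-system by setting
$$
 T^d_gy=\theta(g)y,\qquad T^{d-1}_gy=y\theta(g)^{-1}\quad(\text{if }d\ge2),
$$
with all other actions trivial. For $k<d$, the action $V^k$ on $K$ is
by conjugation.

Choose an open conjugation-invariant neighbourhood $U$ of the identity
such that
$$
 \langle yQf_{\mathbf h},Qf_{\mathbf h}\rangle
       \ge\tfrac12\|Qf_{\mathbf h}\|_2^2
 \qquad\text{for all }y\in U\text{ and all }\mathbf h .
$$
On $X\times K$, the function $(x,y)\mapsto(yQf_{\mathbf h})(x)$ is
$T^d$-invariant and has norm $\|Qf_{\mathbf h}\|_2$. Its inner product
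with $f_{\mathbf h}\otimes\one_U$ is at least
$\frac12m(U)\|Qf_{\mathbf h}\|_2^2$. Together with
\eqref{eq:compact-part}, this gives
\begin{equation}\label{eq:lower}
 \E_{\mathbf h}N_d(f_{\mathbf h}\otimes\one_U)\ge\tfrac14\alpha\,m(U)^2 .
\end{equation}

\proofstep{3}{Remove the finite set of shifts.}
The set $U$ was chosen after $\kappa$ and may be very small. We must
check that the spectral-gap error also carries the factor $m(U)^2$.

Put $\psi=1\otimes\one_U$. Then $\Delta^k_{h,h'}\psi=\psi$ for $k<d$.
The left inequality of Lemma~\ref{lem:box}, and the ergodicity of $T^d$
on $K$, give
$$
 N_1(\psi)\le N_2(\psi)\le\cdots\le N_d(\psi)=m(U)^2 .
$$
Any function $u$ obtained from $f\otimes\one_U$ by operations $\Delta^k$
with $k<d$ satisfies $u^2\le\psi$. The box measures are positive, so
$N_{k+1}(u^2)\le m(U)^2$ for $k<d$. Applying the right inequality of
Lemma~\ref{lem:box} for $k=d-1,\ldots,1$, we find
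$$
 \E_{\mathbf h}N_d(f_{\mathbf h}\otimes\one_U)
    \le N_1(f\otimes\one_U)+d\lambda(\kappa)^2m(U)^2 .
$$
By \eqref{eq:lower}, $N_1(f\otimes\one_U)\ge\alpha\,m(U)^2/8>0$.

Proposition~\ref{prop:inverse} now gives an extension $Y$ of $X\times K$
and a basic product $\Phi$ with $\int f\psi\Phi>0$. The function $\Phi$
is structured. The function $\psi$ is $\cZ_Y$-measurable by the
Peter--Weyl theorem. Hence $\E(f\mid\cZ_Y)\ne0$.
\end{proof}

\begin{remark}
The argument breaks down for $G=\Z$. The derivatives of a quadratic
phase on a skew torus are eigenfunctions, but their eigenvalues vary
with the shift. A finite set of shifts no longer suffices in Step~3, and
no single neighbourhood $U$ serves for all of them.
\end{remark}

\begin{proposition}\label{prop:split}
Let $|f|\le1$. In some extension $X'$ we have $f=z+u$, where $z$ is
$\cZ_{X'}$-measurable, $|z|\le1$, and $u$ has the following property.
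If $|f_0|,\ldots,|f_{d-1}|\le1$ on $X'$, $f_d=u$, and
$\lambda(\kappa_j)\le\lambda$ for all $j$, then
\begin{equation}\label{eq:absolute}
 \sum_g(\kappa_1*\cdots*\kappa_d)(g)\,|\langle f_0,F(g)\rangle|
       \le4\lambda^{2^{-d}}.
\end{equation}
\end{proposition}

\begin{proof}
We use the energy argument behind sated extensions
\cite{AustinAmenable}. For an extension $Y$ put
$\mathcal E(Y)=\|\E(f\mid\cZ_Y)\|_2^2$. This quantity is at most one,
and it does not decrease under further extension. Starting from $X_1=X$,
choose an extension $X_{n+1}$ of $X_n$ whose energy is within $1/n$ of
the supremum over all extensions of $X_n$. Let $X'$ be the inverse
limit.

Every extension $Y$ of $X'$ has $\mathcal E(Y)=\mathcal E(X')$, and so
$\E(f\mid\cZ_Y)=\E(f\mid\cZ_{X'})$. Put $z=\E(f\mid\cZ_{X'})$ and
$u=f-z$. Then $\E(u\mid\cZ_Y)=0$ for every such $Y$. By
Proposition~\ref{prop:collapse} applied to $u/2$, we get
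$N_1(u\otimes u)=0$.

Put $\kappa=\kappa_1*\cdots*\kappa_d$. Applying \eqref{eq:control} on
$X'\times X'$ gives
$$
 \sum_g\kappa(g)\langle f_0,F(g)\rangle^2
 =\bigl\langle f_0\otimes f_0,
       A_\kappa(f_1\otimes f_1,\ldots,u\otimes u)\bigr\rangle
 \le4(d\lambda^2)^{2^{-d}}.
$$
The Cauchy--Schwarz inequality yields \eqref{eq:absolute}.
\end{proof}

\section{A pointwise criterion and the factorization of balls}
\label{sec:pointwise}

\subsection{The criterion}

\begin{definition}
A sequence $(\beta_n)$ of probability measures on $G$ is
\emph{$d$-factorable} if $\sum_n\lambda(\beta_n)^2<\infty$ and there are
numbers $M_n\ge1$ and probability measures $\kappa_{n,j}$ such that
$$
 \bigl\|(\beta_n-M_n\,\kappa_{n,1}*\cdots*\kappa_{n,d})_+\bigr\|_1\to0,
 \qquad
 \sum_nM_n\max_j\lambda(\kappa_{n,j})^{2^{-d}}<\infty .
$$
\end{definition}

By merging factors, such a sequence is also $d'$-factorable for
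$1\le d'\le d$. If $\nu$ is aperiodic, then $(\nu^{*n})$ is
$d$-factorable with $M_n=1$.

\begin{theorem}\label{thm:criterion}
Let $(\beta_n)$ be $d$-factorable. Let $w:G\to\R$ be bounded, and
suppose that $\sum_g\beta_n(g)w(g)a(g)$ converges for every $a\in\cR$.
Then $\sum_g\beta_n(g)w(g)F(g)$ converges almost everywhere, for every
$d$-system and all bounded inputs. The weight $w=1$ is allowed, and in
that case the limit is $A_\infty$.
\end{theorem}

\begin{proof}
We use induction on the number of functions, for all such weights at
once. With no functions, the assertion is the hypothesis for $a=1$.
Normalize so that $|w|\le1$ and $|f_i|\le1$. Write $f_d=z+u$ as in
Proposition~\ref{prop:split}, and treat the two parts separately.

First let $f_d=u$. Put
$\beta'_n=\min(\beta_n,M_n\kappa_{n,1}*\cdots*\kappa_{n,d})$. By duality
and \eqref{eq:absolute},
$$
 \Bigl\|\sum_g\beta'_n(g)w(g)F(g)\Bigr\|_1
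       \le4M_n\max_j\lambda(\kappa_{n,j})^{2^{-d}}.
$$
The right side is summable, so these sums tend to zero almost
everywhere. Replacing $\beta'_n$ by $\beta_n$ changes them by at most
$2\|\beta_n-\beta'_n\|_1=o(1)$, uniformly on the space.

Next let $f_d$ be a structured function $z'$. The class of allowed
weights is closed under multiplication by $\cR$. So the averages
converge almost everywhere by Lemma~\ref{lem:structured} and induction.

Finally let $f_d=z$, and take any structured $z'$. Replacing $z$ by $z'$
changes the $n$-th average by at most
$\sum_g\beta_n(g)|z-z'|\circ V^1_g$. By \eqref{eq:gap} and the
summability of $\lambda(\beta_n)^2$, this bound tends almost everywhere
to $\E(|z-z'|\mid\cI(V^1))$. So the difference between the upper and
lower limits of the averages for $z$ has integral at most
$2\|z-z'\|_1$. This can be made arbitrarily small, which completes the
induction.

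The weight $1$ is allowed because $\lambda(\beta_n)\to0$. To identify
the limit, interlace $(\beta_n)$ with the powers of an aperiodic
measure. The new sequence is $d$-factorable, and along the powers the
limit is $A_\infty$ by Theorem~\ref{thm:rate}.
\end{proof}

\subsection{Balls in lattices}

Let $G$ and $H$ be as in (B), so that $H$ has property (T). Put
$|g|=\dist(o,go)$ and $B_t=\{g\in H:|g|\le t\}$. Normalize the Haar
measure $m$ of the unimodular group $H$ so that $G$ has covolume one.
The constants below may depend on $G$, $H$, $o$ and $d$.

We use two classical facts. The first concerns volumes: there are
$b,C>0$ such that
\begin{equation}\label{eq:volume}
 m(B_t)=e^{bt+o(t)},\qquad
 m(B_{t+\varepsilon})\le e^{C\varepsilon}m(B_t)
       \quad(t\ge1,\ \varepsilon\ge0).
\end{equation}
See \cite{Knieper} for the growth rate; the inequality is the
Bishop--Gromov comparison. The second fact is the uniform decay of
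matrix coefficients \cite{Cowling,CHH}. There are $C,c>0$ such that
$|\langle\Pi(g)\xi,\eta\rangle|\le Ce^{-c|g|}$ for every unitary
representation $\Pi$ of $H$ without nonzero invariant vectors, and for
all unit vectors $\xi,\eta$ fixed by the stabilizer of $o$. The set
$B_t$ is bi-invariant under this compact stabilizer, and
$m(B_{t/2})/m(B_t)$ is exponentially small. So, with new constants,
\begin{equation}\label{eq:decay}
 \|\Pi_t\|\le Ce^{-ct},\qquad
 \Pi_t=\frac1{m(B_t)}\int_{B_t}\Pi(g)\,dm(g).
\end{equation}

The next lemma is a smoothed form of the one-function theorem of
Gorodnik and Nevo, and we prove it by their method \cite{GN}.

\begin{lemma}\label{lem:smooth}
We have $\#G_t\sim m(B_t)$. For large $t$ there are probability measures
$\kappa_t$ on $G$ with
$$
 \lambda(\kappa_t)\le Ce^{-ct},\qquad
 \|\kappa_t-\beta_t\|_1\to0,\qquad
 \kappa_t\ge\frac{\one_{G_{t-1}}}{2m(B_t)} .
$$
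\end{lemma}

\begin{proof}
For large $t$, choose a neighbourhood $O$ of the identity in $H$ such
that $O\subseteq B_{1/t}$, $O^{-1}O\cap G=\{e\}$ and
$m(O)\ge ct^{-\dim H}$. Put $\varphi=\one_O/m(O)$ and
$$
 w_t(\gamma)=\frac1{m(B_t)}\iint\varphi(u)\varphi(v)
        \one_{B_t}(u\gamma v^{-1})\,dm(u)\,dm(v),\qquad\gamma\in G.
$$
Then
\begin{equation}\label{eq:sandwich}
 \one_{G_{t-2/t}}\le m(B_t)\,w_t\le\one_{G_{t+2/t}} .
\end{equation}

Let $\pi$ be a unitary representation of $G$, and let $\Pi$ be the
induced representation of $H$. The function
$\Psi_\xi(g)=\sum_\gamma\varphi(g\gamma)\pi(\gamma)\xi$ is a vector of
$\Pi$ with squared norm $\|\xi\|^2/m(O)$. Unfolding the integral over
$H/G$ gives
$$
 \langle\Pi_t\Psi_\xi,\Psi_\eta\rangle
     =\sum_\gamma w_t(\gamma)\langle\pi(\gamma)\xi,\eta\rangle .
$$
If $\pi$ has no nonzero invariant vectors, then neither has $\Pi$. In
that case \eqref{eq:decay} shows that
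$\|\sum_\gamma w_t(\gamma)\pi(\gamma)\|\le Ce^{-ct}/m(O)$. If $\pi$ is
the trivial character, then $\Psi_1\in L^2(H/G)$ has mean one. Applying
\eqref{eq:decay} to the functions of mean zero gives
$|\sum_\gamma w_t(\gamma)-1|\le Ce^{-ct}/m(O)$.

Let $\kappa_t$ be $w_t$ normalized to have mass one. The first and third
displayed assertions follow, with a smaller $c$. Summing
\eqref{eq:sandwich} at the radii $t\pm3/t$ and using \eqref{eq:volume}
gives $\#G_t\sim m(B_t)$. Both $\kappa_t$ and $\beta_t$ then dominate
$(1-o(1))\one_{G_{t-2/t}}/m(B_t)$, which has mass $1-o(1)$. This proves
the second assertion.
\end{proof}

\begin{proposition}\label{prop:balls}
For every $d$, the sequence $(\kappa_{\sqrt n})$, indexed by large
integers $n$, is $d$-factorable. Moreover,
$\|\beta_t-\kappa_{\sqrt{\lfloor t^2\rfloor}}\|_1\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:smooth} and
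\eqref{eq:volume}.

For $g\in H$, let $q_0(g)=o,\ldots,q_d(g)=go$ be equally spaced points
on the geodesic from $o$ to $go$. Let $\rho(q)=\dist(q,Go)$. This
function is $G$-invariant and $1$-Lipschitz. Call $\gamma\in G_t$
\emph{good} if $\rho(q_j(\gamma))\le\sqrt t$ for every $j$.

\smallskip\noindent\emph{Almost all elements are good.}
Let $\omega(r)$ be the measure of $\{Gu\in G\backslash H:\rho(uo)>r\}$.
The covolume is finite, so $\omega(r)\to0$ as $r\to\infty$. Fix $j$. Each
point $q_j(g)$ has the form $ko$ with $k\in H$, and the measure on
$G\backslash H$ is right-invariant. Hence the set
$$
 \{(Gu,g)\in G\backslash H\times B_{t+2}:\rho(u\,q_j(g))>\sqrt t-1\}
$$
has measure $\omega(\sqrt t-1)\,m(B_{t+2})$.

Fix an identity neighbourhood $O\subseteq B_1$, independent of $t$,
whose translates $\gamma O$ are disjoint. Suppose that $\gamma\in G_t$
and $\rho(q_j(\gamma))>\sqrt t$. For $u,v\in O$ put
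$g=u^{-1}\gamma v\in B_{t+2}$. The point $u\,q_j(g)$ is the $j$-th
division point of the geodesic from $uo$ to $\gamma vo$. By convexity of
the distance in nonpositive curvature, it lies within distance one of
$q_j(\gamma)$. So $(Gu,g)$ belongs to the displayed set. These pairs
have measure $m(O)^2$, and different $\gamma$ give disjoint sets of
pairs. The number of elements of $G_t$ that are not good is therefore
at most
$$
 d\,m(O)^{-2}\,\omega(\sqrt t-1)\,m(B_{t+2})=o(\#G_t).
$$

\smallskip\noindent\emph{Good elements factor.}
For good $\gamma$, choose $\gamma_j\in G$ with
$\dist(\gamma_jo,q_j(\gamma))\le\sqrt t$, taking $\gamma_0=e$ and
$\gamma_d=\gamma$. Put $s=t/d+2\sqrt t+1$. Then $\gamma$ is the product
of the $d$ elements $\gamma_{j-1}^{-1}\gamma_j\in G_{s-1}$. By
Lemma~\ref{lem:smooth},
$$
 \beta_t(\gamma)\le M(t)\,\kappa_s^{*d}(\gamma),\qquad
 M(t)=1+\frac{(2m(B_s))^d}{\#G_t}=e^{o(t)} ,
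$$
where the last equality uses \eqref{eq:volume}. It follows that
$\|(\kappa_t-M(t)\kappa_s^{*d})_+\|_1\to0$. Both $\lambda(\kappa_t)^2$
and $M(t)\lambda(\kappa_s)^{2^{-d}}$ decay exponentially in $t$, so they
are summable along $t=\sqrt n$.
\end{proof}

\section{Integrable functions and applications}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that the inputs are bounded. In case (W),
Theorem~\ref{thm:criterion} applies directly. In case (B), it applies to
the sequence in Proposition~\ref{prop:balls}, and a change of measure
that is $o(1)$ in $\ell^1$ does not affect convergence. In both cases
the limit is $A_\infty$.

For general inputs we truncate, as in \cite{GXZ}. Let $T$ be a
probability-preserving action of $G$, and let $0\le u\in L^r$ with
$1<r<\infty$. We claim that
\begin{equation}\label{eq:one-function}
 \limsup_{t\to\infty}\sum_g\beta_t(g)\,u\circ T_g\le C\,\E(u\mid\cI(T))
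 \quad\text{almost everywhere}.
\end{equation}
In case (W) put $\kappa_n=\nu^{*n}$. In case (B) take $\kappa_n$ from
Lemma~\ref{lem:smooth}, and note that
$\beta_t\le C\kappa_{\lceil t\rceil+1}$ for large $t$. The operator on
the left of \eqref{eq:gap} has norm at most two on $L^1$ and on
$L^\infty$. By interpolation, its norm on $L^r$ for $\kappa=\kappa_n$
decays exponentially in $n$. Hence
$\sum_g\kappa_n(g)u\circ T_g\to\E(u\mid\cI(T))$ almost everywhere, and
the claim follows.

We may assume that all $p_i$ are finite. Put $\sigma=\sum_i1/p_i<1$ and
$q_i=\sigma p_i$. Then $\sum_i1/q_i=1$ and
$|f_i|^{q_i}\in L^{1/\sigma}$. Write $f_i^R=f_i\one_{\{|f_i|\le R\}}$ and
$\cI_i=\cI(T^{[1,i]})$. Telescoping, H\"older's inequality in $g$, and
\eqref{eq:one-function} give
\begin{multline*}
 \limsup_{t\to\infty}
 |A_{\beta_t}(f_1,\ldots,f_d)-A_{\beta_t}(f_1^R,\ldots,f_d^R)|\\
 \le C\sum_i\E(|f_i-f_i^R|^{q_i}\mid\cI_i)^{1/q_i}
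       \prod_{j\ne i}\E(|f_j|^{q_j}\mid\cI_j)^{1/q_j}.
\end{multline*}
The right side tends to zero almost everywhere as $R\to\infty$ through
the integers. So the original averages converge almost everywhere. Their
limit is $\lim_RA_\infty(f_1^R,\ldots,f_d^R)$, which does not depend on
the family. \qed

\begin{remark}
The theorem fails when $\sum_i1/p_i>1$, for the same reason as in
\cite{GXZ}. Take $T^1$ ergodic on a nonatomic space and the other
actions trivial, and choose nonnegative $f_i\in L^{p_i}$ whose product
is not integrable. We do not treat the boundary case $\sum_i1/p_i=1$.
\end{remark}

\subsection{Applications}

A real function on $G$ is \emph{almost periodic} if it is a uniform
limit of elements of $\cR$. For fixed $d$, we call a bounded function
$r$ on $G$ \emph{null} if $\sum_g\beta_n(g)|r(g)|\to0$ for every
$d$-factorable sequence. The same limit then holds along the families
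(W) and (B).

\begin{corollary}\label{cor:structure}
Let $G$ have property \textup{(T)}. For all bounded $f_0,\ldots,f_d$,
the function
$$
 g\longmapsto\int f_0\prod_{i=1}^df_i\circ T^{[1,i]}_g\,d\mu
$$
is the sum of an almost periodic function and a null function.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the space of such sums $a+r$. It contains the
constants and is closed under multiplication by $\cR$. A $d$-factorable
sequence equidistributes in the Bohr compactification of $G$. So, for
even $q$, the $L^q$ norm of $a$ on that compact group is at most
$\|a+r\|_\infty$. Letting $q\to\infty$ gives
$\|a\|_\infty\le\|a+r\|_\infty$. It follows that $\mathcal C$ is closed
under uniform limits.

Now use induction on the number of functions, and split $f_d=z+u$ by
Proposition~\ref{prop:split}. The correlation formed with $u$ is null by
\eqref{eq:absolute}. The correlation formed with a structured function
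lies in $\mathcal C$ by Lemma~\ref{lem:structured} and induction.
Approximating $z$ in $L^1$ by structured functions approximates its
correlation uniformly in $g$.
\end{proof}

\begin{corollary}\label{cor:walk}
Let $G$ have property \textup{(T)} and let $\nu$ be aperiodic. There is
$\vartheta<1$, depending only on $\nu$ and $d$, such that for every
$d$-system and all bounded inputs,
$$
 A_{\nu^{*n}}(x)-A_\infty(x)=o(\vartheta^n)
 \quad\text{for almost every }x.
$$
Let $g_n=h_n\cdots h_1$, where the $h_j$ are independent with law $\nu$.
Then, for almost every path and almost every $x$,
$$
 \frac1N\sum_{n=1}^N\prod_{i=1}^df_i(T^{[1,i]}_{g_n}x)
       \longrightarrow A_\infty(x).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rate},
$\|A_{\nu^{*n}*\delta_g}-A_\infty\|_1
\le C\lambda(\nu)^{c_d\lfloor n/d\rfloor}$, uniformly in $g\in G$.
Taking $g=e$, we see that
$\sum_n\vartheta^{-n}|A_{\nu^{*n}}-A_\infty|$ is integrable for a
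suitable $\vartheta<1$. This gives the first assertion.

Conditioning on $g_k$ shows that the expectation of
$\langle F(g_{k+n})-A_\infty,F(g_k)-A_\infty\rangle$ is exponentially
small in $n$, uniformly in $k$. So the error in the second assertion has
mean square $O(1/N)$ over paths and points. It tends to zero almost
surely along the squares $N=j^2$. Since the summands are bounded, it
does so along all $N$.
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that every action $T^{[i,j]}$ with
$i\le j$ is weakly mixing. Then the limit is $\prod_i\int f_i\,d\mu$.
\end{corollary}

\begin{proof}
Each $V^k$ is ergodic on every Cartesian power of $(X,\mu)$. Hence all
the $\mu_k$ are product measures, and $N_1(f)=(\int f\,d\mu)^{2^d}$. For
bounded inputs, \eqref{eq:control-limit} lets us replace $f_d$ by its
mean, and we continue by induction. General inputs follow by truncation.
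\end{proof}

\section*{Note on related work}

The closest earlier work is Austin's proof of norm convergence for
amenable groups \cite{AustinAmenable}. The box measures,
Lemma~\ref{lem:coinduce}, Proposition~\ref{prop:inverse} and the energy
argument in Proposition~\ref{prop:split} come from that paper and from
\cite{Host}. Proposition~\ref{prop:norm} is a direct adaptation of
Austin's argument. Lemma~\ref{lem:decomposition} is a variant of the
boosting proofs of weak regularity lemmas \cite{TTV}.
Theorem~\ref{thm:rate} is an ergodic analogue of Viola's theorem
\cite{Viola}, which builds on work of Bogdanov, Viola and Lovett and
states that sums of $d$ small-bias distributions fool polynomials of
degree $d$.

Proposition~\ref{prop:collapse} has two relatives, neither of which is
used in its proof. One is the theorem of Chifan and Peterson that
ergodic distal actions of Kazhdan groups are compact, extended by
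Ibarluc\'ia and Tsankov \cite{IT}. The other is the mixing of short
patterns in quasirandom groups, due to Bergelson and Tao \cite{BT} and
to Austin \cite{AustinQuasi}.

\end{document}
```

The bibliography above is cut off. Replace its last entry (the `\relax` placeholder line) with these entries:

```latex
\bibitem{Knieper} G. Knieper, \emph{On the asymptotic geometry of
nonpositively curved manifolds}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem{NS} A. Nevo and E. M. Stein, \emph{A generalization of
Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994).

\bibitem{OAI} OpenAI, \emph{Pointwise multiple ergodic averages for
mixing transformations}, preprint, October 2026.

\bibitem{Tao} T. Tao, \emph{Norm convergence of multiple ergodic
averages for commuting transformations}, Ergodic Theory Dynam. Systems
\textbf{28} (2008).

\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Regularity,
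boosting, and efficiently simulating every high-entropy distribution},
Proc. 24th IEEE Conference on Computational Complexity, 2009.

\bibitem{Viola} E. Viola, \emph{The sum of $d$ small-bias generators
fools polynomials of degree $d$}, Comput. Complexity \textbf{18} (2009).

\bibitem{Walsh} M. Walsh, \emph{Norm convergence of nilpotent ergodic
averages}, Ann. of Math. \textbf{175} (2012).

\bibitem{ZK} P. Zorin-Kranich, \emph{Norm convergence of multiple
ergodic averages on amenable groups}, J. Anal. Math. \textbf{130}
(2016).
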